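\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newcommand\m{\mathfrak{m}}
\newcommand\n{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fu{\mathfrak{u}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\OO{\mathcal{O}}
\newcommand\T{\mathcal{T}}
\newcommand\G{\mathcal{G}}
\newcommand\B{\mathcal{B}}
\newcommand\U{\mathcal{U}}
\newcommand\F{\mathcal{F}}
\newcommand\Y{\mathcal{Y}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\Aff{\mathbb{A}}
\newcommand\Gm{\mathbb{G}_\mathrm{m}}
\newcommand\bA{\mathbf{A}}
\newcommand\bD{\mathbf{D}}
\newcommand\bE{\mathbf{E}}
\newcommand{\tS}{{\widetilde S}}
\newcommand{\kbar}{{\overline k}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
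\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem*{corintro}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Rigidity and uniqueness of torsors in all characteristics]
{Rigidity and uniqueness of torsors\\ over degenerating surfaces in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Over a family of del Pezzo surfaces acquiring $\mathbf{ADE}$-singularities,
  Derenthal and Hoffmann constructed a torsor under the corresponding reductive
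  group, and proved that it is unique and infinitesimally rigid in very good
  residue characteristic. We compute its module of infinitesimal deformations
  in every characteristic $p$. The torsor is infinitesimally rigid if and only
  if the singularities are $F$-pure and the class group of the special fiber
  has no $p$-torsion. It is always unique locally for the flat topology of the
  base. It is unique over all strictly henselian base rings exactly when the
  singularities are $F$-pure, and over all henselian ones exactly when $p$ is
  good. We prove these results for split families of surfaces with
  $h^1(\OO)=h^2(\OO)=0$ over any Noetherian local ring.
\end{abstract}

\maketitle

\section{Introduction}

The link between del Pezzo surfaces and root systems goes back to the $27$ lines
on a cubic surface, and to the study of singular surfaces by Schl\"afli and
Du Val. Let $\phi:\tS\to S$ be the minimal desingularization of a split del
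Pezzo surface with $\mathbf{ADE}$-singularities. The exceptional curves are the
simple roots of a root system $\Phi$ in $\Lambda=\Pic(\tS)$. These data define a
split reductive group $G$, a Borel subgroup $B$, and a maximal torus $T$ with
character group $\Lambda$.

The universal torsor $\T$ of Colliot-Th\'el\`ene and Sansuc \cite{CTS} is a
$T$-torsor over $\tS$. It is nontrivial on the exceptional curves, so it does not
come from $S$. Friedman and Morgan \cite{FM} found over $\CC$ that this can be
repaired by lifting $\T$ to a Borel subgroup and then passing to a reductive
group. Chen and Leung \cite{CL} constructed the corresponding Lie algebra bundles
over complex surfaces with $p_g=0$.

Derenthal and Hoffmann \cite{DH} treated split families of del Pezzo surfaces over
a discrete valuation ring $R$, with smooth generic fiber. They proved that $\T$
has a lift to a $B$-torsor $\B$ whose induced $G$-torsor $\G$ descends to a
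$G$-torsor $\G'$ over $S$. We call such lifts \emph{regular}, and we call two of
them \emph{equivalent} if they differ by an automorphism of $G$ that is the
identity on $T$. If the residue characteristic $p$ is very good for $\Phi$, the
main theorem of \cite{DH} states that the regular lift is unique up to
equivalence, and that $\B$, $\G$, $\G'$ are \emph{infinitesimally rigid}, i.e.,
their adjoint bundles have no $H^1$. Outside this range, rigidity is decided there
for cubic surfaces with a $\bD_4$-singularity and $p=2$, where it holds for one of
the two such surfaces and fails for the other. (The sequel \cite{DH2} concerns a
different question, namely Galois descent.)

Recall that the \emph{bad} primes are $2$ for $\bD_n$, $2$ and $3$ for $\bE_6$ and
$\bE_7$, and $2$, $3$, $5$ for $\bE_8$. The characteristic $p\ge0$ is \emph{good}
for $\Phi$ if it is bad for no component, and \emph{very good} if in addition
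$p\nmid n+1$ for all components $\bA_n$.

In this paper, we replace the hypothesis on $p$ by necessary and sufficient
conditions. We also allow any Noetherian local ring $R$, with residue field $k$,
and any split family of surfaces with $\mathbf{ADE}$-singularities and
$h^1(\OO)=h^2(\OO)=0$; see Section~\ref{sec:surfaces} for the definition. The
generic fibers may be singular.

In bad characteristic, there are several singularities with the same Dynkin
diagram, distinguished by Artin's coindex \cite{Artin77}. For a singular point
$x$, let $\delta(x)$ be the largest coindex occurring for its diagram minus the
coindex of $x$; see \eqref{eq:delta}. In good characteristic, put $\delta(x)=0$.
Then $\delta(x)=0$ if and only if $x$ is $F$-pure. For $p=0$, conditions about
$F$-purity and absence of $p$-torsion are regarded as satisfied. By a \emph{local
$R$-algebra}, we mean a Noetherian local ring with a local homomorphism from $R$.

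\begin{thm}
  Let $\phi:\tS\to S$ be a split family of surfaces over a Noetherian local ring
  $R$ of residue characteristic $p\ge0$. Then $\T$ has regular lifts, and the
  following statements hold.
  \begin{enumerate}
  \item[(i)] For every regular lift, there is an exact sequence
    \begin{equation*}
      \Lambda^\vee\otimes_\ZZ R\to H^0(S,R^1\phi_*\Omega^1_{\tS/R})
      \to H^1(S,\ad(\G'))\to0,
    \end{equation*}
    and we have
    \begin{equation*}
      \dim_k H^1(S,\ad(\G'))\otimes_Rk
      =\sum_{x\in S_k^{\mathrm{sing}}}\delta(x)
      +\dim_k\Tor_1^\ZZ(\Lambda/\ZZ\Phi,k).
    \end{equation*}
    Each of $\B$, $\G$, $\G'$ is infinitesimally rigid if and only if the
    singularities of $S_k$ are $F$-pure and $\Lambda/\ZZ\Phi$ has no $p$-torsion.
  \item[(ii)] Any two regular lifts become equivalent over a flat local
    $R$-algebra essentially of finite type, which can be chosen finite if $R$ is
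    henselian.
  \item[(iii)] The regular lift is unique up to equivalence over every strictly
    henselian local $R$-algebra if and only if the singularities of $S_k$ are
    $F$-pure.
  \item[(iv)] The regular lift is unique up to equivalence over every henselian
    local $R$-algebra if and only if $p$ is good for $\Phi$.
  \end{enumerate}
\end{thm}

The torsor $\G'$ determines $\B$, so (ii), (iii), and (iv) apply equally to $\G$
and $\G'$. For the families of \cite{DH}, the group $\Lambda/\ZZ\Phi$ is the
divisor class group of $S_k$, and we can say more.

\begin{corintro}
  Let $S$ be a split family of del Pezzo surfaces over a discrete valuation ring
  $R$, with smooth generic fiber. In every characteristic,
  \begin{equation*}
    H^1(S,\ad(\G'))\cong H^2(S,\Omega^1_{S/R}).
  \end{equation*}
  The regular lift is unique up to equivalence over $R$ itself if $p$ is good, or
  if $k$ is separably closed and the singularities are $F$-pure. In (iii) and
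  (iv), it suffices to consider discrete valuation rings dominating $R$.
\end{corintro}

Neither of uniqueness and rigidity implies the other, as the cubic surfaces in
Section~\ref{sec:cubic} show. In (iii) and (iv), the base ring varies; we do not
count the equivalence classes over an individual ring in bad characteristic.

The existence proof in Section~\ref{sec:groups} follows \cite{FM,DH}. For (i),
proved in Section~\ref{sec:rigid}, we view $\B$ near the exceptional curves as a
map to the flag variety, and show that its differential induces an isomorphism on
$H^1$. Such maps are familiar from the Brieskorn--Grothendieck resolution
\cite{Slodowy}, and are related to $\mathbf{ADE}$ bundles over $\CC$ in
\cite{CL2}. The isomorphism is proved uniformly for all root systems. The numbers
$\delta(x)$ then come from Hirokado's computation \cite{Hirokado} of the
cohomology of the resolution. In Section~\ref{sec:unique}, we prove (ii), (iii),
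and (iv) by degenerating the scheme of equivalences between two lifts to the
centralizer of a regular nilpotent element. The word ``regular'' is borrowed from
the analogous bundles over complex elliptic curves in \cite[\S6]{FM2}.

\section{Degenerating surfaces}\label{sec:surfaces}

Let $R$ be a Noetherian local ring with maximal ideal $\m$ and residue field $k$
of characteristic $p\ge0$. A \emph{split family of surfaces} over $R$ consists of
a morphism $\phi:\tS\to S$ of flat projective $R$-schemes, a free abelian group
$\Lambda$ of finite rank with a homomorphism $\Lambda\to\Pic(\tS)$, and a finite
subset $\Delta\subset\Lambda$, such that:
\begin{enumerate}
\item[(a)] $S_\kbar$ is an integral normal surface with at most
  $\mathbf{ADE}$-singularities and $H^1(S_\kbar,\OO)=H^2(S_\kbar,\OO)=0$, and
  $\phi_\kbar$ is its minimal desingularization.
\item[(b)] The exceptional curves of $\phi_\kbar$ come from distinct curves
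  $D_\alpha\cong\PP^1_k$ in $\tS_k$, indexed by $\alpha\in\Delta$, and $\alpha$
  maps to the class of $D_\alpha$ in $\Pic(\tS_k)$.
\end{enumerate}
The families in \cite[\S2]{DH} are examples, with $\Lambda=\Pic(\tS)$. The notion
is stable under base change to local $R$-algebras. The scheme $\tS$ is smooth over
$R$, and the singular points of $S_k$ are $k$-rational. Their coindex and
$F$-purity always refer to $S_\kbar$.

The intersection form of $\tS_k$ gives a bilinear form $(\cdot,\cdot)$ on
$\Lambda$. The set
\begin{equation*}
  \Phi:=\{\gamma\in\ZZ\Delta\mid(\gamma,\gamma)=-2\}
\end{equation*}
is a simply laced root system with simple roots $\Delta$. Put $r:=|\Delta|$ and
$N:=|\Phi^+|$. A positive root $\gamma=\sum n_\alpha\alpha$ has height
$\hgt(\gamma):=\sum n_\alpha$, and defines the divisor
$Z_\gamma:=\sum n_\alpha D_\alpha$ on $\tS_k$. The irreducible components $\Phi_x$
of $\Phi$ correspond to the singular points $x$ of $S_k$. Let $r_x$ be the rank of
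$\Phi_x$, and $\gamma_x$ its highest root. Then $Z_{\gamma_x}$ is the fundamental
cycle, which is the scheme-theoretic fiber $\phi^{-1}(x)$
\cite[Theorem~4]{Artin66}.

\begin{lemma}\label{lem:contraction}
  We have $R\phi_*\OO_\tS=\OO_S$. The fibers of $\phi$ have dimension $\le1$, and
  $\phi$ is an isomorphism outside a closed subscheme $\Sigma\subset S$ that is
  finite over $R$.
\end{lemma}

\begin{proof}
  All closed points of $S$ lie in $S_k$. By flatness over $R$ and rationality of
  the singularities, the cone of $\OO_S\to R\phi_*\OO_\tS$ has zero derived
  restriction to $S_k$. Hence it vanishes by Nakayama's lemma. By semicontinuity,
  all fibers have dimension $\le1$, and those of dimension $1$ lie over a closed
  subset $\Sigma$. Being proper with finite special fiber, $\Sigma$ is finite over
  $R$. Over its complement, $\phi$ is finite, and therefore an isomorphism.
\end{proof}

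Let $T:=\Hom(\Lambda,\Gm)$. Let $\T$ be a $T$-torsor over $\tS$ such that, for
each $\lambda\in\Lambda$, the class of the associated line bundle $L_\lambda$ is
the image of $\lambda$ in $\Pic(\tS)$. If $\Lambda=\Pic(\tS)$, this is a universal
torsor. We fix isomorphisms $L_{\alpha,k}\cong\OO(D_\alpha)$ for
$\alpha\in\Delta$. Their products identify $L_{\gamma,k}$ with $\OO(Z_\gamma)$ for
$\gamma\in\Phi^+$.

\begin{lemma}\label{lem:cohomology}
  Let $\gamma$ be a positive root in $\Phi_x$.
  \begin{enumerate}
  \item[(i)] $H^i(\tS_k,L_{-\gamma})=0$ for all $i$, and
    $R^1\phi_*L_{-\gamma,k}=0$.
  \item[(ii)] $H^i(\tS_k,L_\gamma)$ has dimension $1$ for $i=0,1$, and vanishes
    for $i=2$.
  \item[(iii)] The inclusion $\OO(Z_\gamma)\subset\OO(Z_{\gamma_x})$ is bijective
    on cohomology.
  \item[(iv)] $H^0(Z_\gamma,L_\gamma)=0$, and the following restriction maps are
    bijective:
    \begin{equation*}
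      H^1(\tS_k,L_\gamma)\to H^0(S_k,R^1\phi_*L_{\gamma,k})
      \to H^1(Z_\gamma,L_\gamma).
    \end{equation*}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose that $\beta$ and $\beta+\alpha$ are positive roots, with
  $\alpha\in\Delta$. Then $(\beta,\alpha)=1$, and hence
  \begin{equation}\label{eq:step}
    \OO(Z_{\beta+\alpha})/\OO(Z_\beta)\cong\OO_{D_\alpha}(-1)
    \cong\OO(-Z_\beta)/\OO(-Z_{\beta+\alpha}).
  \end{equation}
  This sheaf is annihilated by $R\phi_*$. There is a chain of such steps from a
  simple root through $\gamma$ to $\gamma_x$ \cite[Lemma~2.4]{DH}. This proves
  (iii), and reduces (i) and (ii) to simple roots. For these, they follow from the
  sequences
  \begin{equation*}
    0\to\OO(-Z_\gamma)\to\OO\to\OO_{Z_\gamma}\to0,\qquad
    0\to\OO\to\OO(Z_\gamma)\to L_{\gamma|Z_\gamma}\to0,
  \end{equation*}
  since $\OO=\OO_{\tS_k}$ has no higher cohomology and no higher direct images.
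  The second sequence then gives (iv) for all $\gamma$.
\end{proof}

We fix an isomorphism $H^1(\tS_k,L_{\gamma_x})\cong k$ for each $x$. By (iii) and
(iv), this gives identifications
\begin{equation}\label{eq:H1=k}
  H^1(Z_\gamma,L_\gamma)=H^1(\tS_k,L_\gamma)=k\qquad(\gamma\in\Phi^+)
\end{equation}
that are compatible with all inclusions $\OO(Z_\beta)\subset\OO(Z_\gamma)$.

By (ii) and the theory of cohomology and base change \cite[\S5]{Mumford}, there
are $a_\gamma\in\m$ and quasi-isomorphisms
\begin{equation}\label{eq:two_term}
  [R\xrightarrow{a_\gamma}R]\to C^\bullet(\tS,L_\gamma)\qquad(\gamma\in\Phi^+)
\end{equation}
from complexes in degrees $0,1$ to the \v Cech complexes of an affine covering.
They remain quasi-isomorphisms after any base change. Similarly,
$R\Gamma(\tS,\OO)=R$ and $R\Gamma(\tS,L_{-\gamma})=0$.

\begin{lemma}\label{lem:independent}
  The images of the positive roots in $\ZZ\Phi\otimes_\ZZ k$ are nonzero and
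  pairwise linearly independent.
\end{lemma}

\begin{proof}
  Roots are primitive. Two distinct positive roots span a sublattice of
  discriminant $3$ or $4$. Every definite even lattice of rank $2$ has
  discriminant at least $3$, so this sublattice is primitive in $\ZZ\Phi$.
\end{proof}

We will use the following computation. In Artin's notation \cite{Artin77}, the
number $\delta(x)$ is given by the table
\begin{equation}\label{eq:delta}
  \renewcommand{\arraystretch}{1.25}
  \begin{array}{c|cccc|cc|c}
    p&\multicolumn{4}{c|}{2}&\multicolumn{2}{c|}{3}&5\\\hline
    x&\bD_{2n}^j,\bD_{2n+1}^j&\bE_6^j&\bE_7^j&\bE_8^j
      &\bE_6^j,\bE_7^j&\bE_8^j&\bE_8^j\\\hline
    \delta(x)&n-1-j&1-j&3-j&4-j&1-j&2-j&1-j
  \end{array}
\end{equation}
and is $0$ in all other cases. By Fedder's criterion \cite{Fedder} applied to
Artin's equations, $\delta(x)=0$ if and only if $x$ is $F$-pure; see also
\cite[Theorems~A and~B]{Kawakami}.

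\begin{proposition}[Hirokado]\label{prop:hirokado}
  The stalk of $R^1\phi_*\Omega^1_{\tS_k/k}$ at $x$ has dimension $r_x+\delta(x)$
  over $k$.
\end{proposition}

For the tangent bundle, this is the combination of Proposition~2.3 and
Theorems~2.4, 4.1(ii), and 5.1(ii) in \cite{Hirokado}. The tangent and cotangent
bundles are isomorphic over a neighborhood of $x$, because the canonical bundle is
trivial there.

\section{Reductive groups and regular lifts}\label{sec:groups}

For $\gamma\in\Phi$, put $\gamma^\vee:=-(\gamma,\cdot)\in\Lambda^\vee$. This
defines a root datum. Let $G\supset B=T\ltimes U$ be the corresponding split
reductive group over $\ZZ$ and the Borel subgroup given by $\Delta$. Their Lie
algebras are $\fg\supset\fb=\ft\oplus\fu$. We use the same letters after base
change, and choose Chevalley generators $e_\gamma\in\fg_\gamma$ with
$[e_\gamma,e_{-\gamma}]=\gamma^\vee$. The torus
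$T^{\ad}:=\Hom(\ZZ\Phi,\Gm)=\Gm^\Delta$ is the group of automorphisms of $G$ that
are the identity on $T$.

A \emph{lift} of $\T$ over an $R$-algebra $A$ is a $B$-torsor $\B$ over $\tS_A$
with an isomorphism $\B/U\cong\T_A$. We write $\G:=\B\times^BG$, and
$V_\B:=\B\times^BV$ for a $B$-module $V$. Two lifts $\B,\B'$ are \emph{equivalent}
if $\B'\cong\sigma_*\B$ as lifts for some $\sigma\in T^{\ad}(A)$. Asking only for
an isomorphism of $B$-torsors gives the same relation, since the automorphism
group $T(A)$ of $\T_A$ acts on isomorphism classes of lifts through $T^{\ad}(A)$.

Lifts are the same as torsors under the group scheme $\U:=\T\times^TU$. Number the
positive roots $\gamma_1,\dots,\gamma_N$ by nondecreasing height. Let
$U^j\subset U$ be generated by the root groups of $\gamma_{j+1},\dots,\gamma_N$,
with Lie algebra $\fu^j$. The groups $\U_j:=\T\times^T(U/U^j)$ form central
extensions
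\begin{equation}\label{eq:central}
  0\to L_{\gamma_j}\to\U_j\to\U_{j-1}\to1.
\end{equation}
Since $\U_r=\bigoplus_{\alpha\in\Delta}L_\alpha$, a lift has classes
$c_\alpha(\B)\in H^1(\tS_A,L_\alpha)$ for $\alpha\in\Delta$. They satisfy
$c_\alpha(\sigma_*\B)=\alpha(\sigma)c_\alpha(\B)$.

\begin{lemma}\label{lem:extend}
  Every $\U_j$-torsor over $\tS_A$ comes from a lift of $\T$. If $A\to A'$ is
  surjective, then every lift over $A'$ extends to a lift over $A$.
\end{lemma}

\begin{proof}
  The obstruction to lifting a torsor along \eqref{eq:central} lies in
  $H^2(\tS_A,L_{\gamma_j})$, and $H^1(\tS_A,L_{\gamma_j})$ acts transitively on
  the isomorphism classes of liftings. By \eqref{eq:two_term}, the first group
  vanishes, and the second surjects onto $H^1(\tS_{A'},L_{\gamma_j})$. Both claims
  follow by induction.
\end{proof}

Let $P_\alpha\supset B$ be the minimal parabolic subgroup belonging to
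$\alpha\in\Delta$.

\begin{lemma}\label{lem:line}
  Let $\B$ be a lift over $R$. If $c_\alpha(\B_k)=0$, then $\G_{|D_\alpha}$ is
  nontrivial, even over $\kbar$. Otherwise it is trivial, and for any
  trivialization, the map $D_\alpha\to G/B$ defined by $\B$ is an isomorphism onto
  a fiber of $G/B\to G/P_\alpha$.
\end{lemma}

\begin{proof}
  For positive roots $\gamma\ne\alpha$, we have $(\gamma,\alpha)\ge-1$, and hence
  $H^1(D_\alpha,L_\gamma)=0$. So a lift of $\T_{|D_\alpha}$ is determined by its
  class in $H^1(D_\alpha,L_\alpha)=k$. For $\B_{|D_\alpha}$, this class is
  $c_\alpha(\B_k)$. If it vanishes, then the $G$-torsor is induced from
  $\T_{|D_\alpha}$, and its adjoint bundle has a direct summand $\OO(-2)$.

  Consider the $B$-torsor $P_\alpha\to P_\alpha/B\cong D_\alpha$. Its line bundle
  associated with $\lambda$ has degree
  $-\langle\alpha^\vee,\lambda\rangle=(\alpha,\lambda)$, so it is a lift of
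  $\T_{|D_\alpha}$. Its induced $G$-torsor is trivial, so its class is nonzero.
  Every lift with nonzero class is therefore obtained from this one by an element
  of $T^{\ad}(k)$. Such automorphisms preserve $B$ and $P_\alpha$, and two
  trivializations over $D_\alpha$ differ by an element of $G(k)$. The claim
  follows.
\end{proof}

The next proof adapts \cite[Corollary~3.15 and Theorem~3.16]{DH} to our setting.

\begin{proposition}\label{prop:descent}
  A lift $\B$ over $R$ is regular if and only if $c_\alpha(\B_k)\ne0$ for all
  $\alpha\in\Delta$. Regular lifts exist. For each of them, the $G$-torsor $\G'$
  over $S$ with $\phi^*\G'\cong\G$ is unique, and has a $k$-point over each
  singular point of $S_k$.
\end{proposition}

\begin{proof}
  The condition is necessary by Lemma~\ref{lem:line}, and can be satisfied by
  Lemma~\ref{lem:extend}. Assume that it holds, and fix a singular point $x$. Put
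  $Z:=\phi^{-1}(x)$.

  The reduced curve $Z^{\mathrm{red}}$ is a tree of curves $D_\alpha$ meeting
  transversally in $k$-points. So $\G$ has a section over it, by
  Lemma~\ref{lem:line}. We have $Z^{\mathrm{red}}=Z_\beta$ for a root $\beta$.
  Hence we can pass from it to $Z$ by square-zero thickenings with ideals
  $\OO_{D_\alpha}(-1)$, as in \eqref{eq:step}. The further thickenings have ideals
  $\m_x^n\OO_\tS/\m_x^{n+1}\OO_\tS$, which are quotients of direct sums of copies
  of $\OO_Z$. Since $H^1(Z,\OO_Z)=0$, none of these ideals has an $H^1$. As $\G$
  is smooth, the section extends compatibly over all these thickenings. By
  Grothendieck's existence theorem, $\G$ is trivial over
  $\tS\times_S\Spec(\widehat\OO_{S,x})$.

  Write $\G=\mathbf{Spec}(\mathcal A)$ over $\tS$, and put
  $\G':=\mathbf{Spec}(\phi_*\mathcal A)$. The flat group $G$ acts on $\G'$. We
  must check that $\G'$ is faithfully flat over $S$, and that
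  $\G'\times G\to\G'\times_S\G'$ and $\G\to\phi^*\G'$ are isomorphisms. This can
  be done over the completed local rings of the closed points of $S$. Outside
  $\Sigma$, it is clear. At the singular points of $S_k$, it follows from the
  triviality just proved and $\phi_*\OO_\tS=\OO_S$. The last equality also shows
  that any torsor over $S$ is recovered from its pullback in this way.
\end{proof}

\begin{lemma}\label{lem:compare}
  Let $\B$ be a regular lift. It is the only reduction of $\G$ to $B$ whose
  induced $T$-torsor is isomorphic to $\T$. Moreover,
  \begin{equation*}
    H^1(\tS,\ad(\B))\cong H^1(\tS,\ad(\G))\cong H^1(S,\ad(\G')).
  \end{equation*}
\end{lemma}

\begin{proof}
  Embed $G/B$ into the projective space of lines in a Weyl module $V$ of suitable
  highest weight $\lambda$. A reduction as in the statement is determined by a
  line subbundle of $V_\B$ isomorphic to $L_\lambda$. The quotient of $V_\B$ by
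  the line subbundle belonging to $\B$ is filtered by line bundles $L_\mu$, where
  $\lambda-\mu$ is a nonempty sum of simple roots. Now $L_{\mu-\lambda}$ has no
  nonzero section over $\tS_k$, and hence none over $\tS$. So the two line
  subbundles agree.

  The first isomorphism holds because $(\fg/\fb)_\B$ is filtered by the
  $L_{-\gamma}$ with $\gamma\in\Phi^+$, which have no cohomology. The second
  follows from Lemma~\ref{lem:contraction} and the projection formula.
\end{proof}

\section{Infinitesimal rigidity in all characteristics}\label{sec:rigid}

Define a linear map $\iota:\fg^\vee\to\fg$ over $\ZZ$ by
\begin{equation}\label{eq:iota}
  \iota(\lambda):=-(\lambda,\cdot)\quad(\lambda\in\Lambda=\ft^\vee),\qquad
  \iota(e_{-\gamma}^*):=e_\gamma\quad(\gamma\in\Phi),
\end{equation}
where the $e_\gamma^*$ are dual to the $e_\gamma$. It is $G$-equivariant. Indeed,
over $\QQ$ it is the sum of a tensor on the center and the Casimir tensors of the
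simple factors. It restricts to an isomorphism of $B$-modules
$(\fg/\fb)^\vee\cong\fu$ over $\ZZ$.

Let $\B$ be a regular lift. As a reduction of $\phi^*\G'$, it defines an
$S$-morphism $\tS\to\G'/B$. The differential of this morphism is a map
\begin{equation}\label{eq:differential}
  \fu_\B\cong(\fg/\fb)^\vee_\B\to\Omega^1_{\tS/S}.
\end{equation}
Locally over $S$, the kernel of $\Omega^1_{\tS/R}\to\Omega^1_{\tS/S}$ is a
quotient of a trivial vector bundle. By Lemma~\ref{lem:contraction}, these two
sheaves therefore have the same $R^1\phi_*$. Thus \eqref{eq:differential} induces
a map
\begin{equation*}
  \theta:H^1(\tS,\fu_\B)\to H^0(S,R^1\phi_*\Omega^1_{\tS/R}).
\end{equation*}

\begin{theorem}\label{thm:theta}
  The map $\theta$ is an isomorphism.
\end{theorem}

The idea of the proof is to deform a neighborhood of the exceptional curves over a
regular ring, in such a way that different roots stay effective over different
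prime divisors. Injectivity can then be checked at the generic points of these
divisors. For the role of such divisors in simultaneous resolution, see
\cite[\S2]{SB}; we prove what we need about them.

Source and target of $\theta$ are finite $R$-modules. Their formation commutes
with the base change $R\to R/\m^n$, by \eqref{eq:two_term} and
Lemma~\ref{lem:contraction}. So we may assume that \emph{$R$ is Artinian} until
the theorem is proved.

Choose an affine \'etale neighborhood $X\to S$ of the singular points over which
$\G'$ is trivial, with exactly one point, rational over $k$, above each of them.
Put $Y:=\tS\times_SX$. Then
\begin{equation*}
  H^1(Y,\F)=H^0(S,R^1\phi_*\F)
\end{equation*}
for coherent sheaves $\F$ on $\tS$. After shrinking $X$, we may assume that the
canonical bundle of $Y_k$ is trivial. We may also assume that $Y$ is covered by
two affine open subsets: take two sections of a high power of an ample line bundle
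without common zero on the exceptional curves. A trivialization of $\G'$ turns
$\B_{|Y}$ into a morphism
\begin{equation*}
  f:Y\to G/B,
\end{equation*}
and $\theta$ is the composition
\begin{equation}\label{eq:factor}
  H^1(\tS,\fu_\B)\to H^1(Y,\fu_\B)=H^1(Y,f^*\Omega^1_{G/B})
  \xrightarrow{df}H^1(Y,\Omega^1_{Y/R}).
\end{equation}

\begin{lemma}\label{lem:surjective}
  The map $df:H^1(Y_k,\fu_\B)\to H^1(Y_k,\Omega^1_{Y_k/k})$ is surjective.
\end{lemma}

\begin{proof}
  The target equals $H^1(Y_k,\Omega^1_{Y_k/X_k})$, and $H^1(Y_k,-)$ is right exact
  on coherent sheaves. It suffices to show that the cokernel of
  $f^*\Omega^1_{G/B}\to\Omega^1_{Y_k/X_k}$ has finite support. This support is
  closed and contained in the union of the $D_\alpha$. We find a point of each
  $D_\alpha$ outside it.

  Suppose that $D_\alpha$ meets another curve $D_\beta$ in a point $q$. Their
  tangent lines span the tangent space at $q$. By Lemma~\ref{lem:line}, they map
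  isomorphically onto the tangent lines of the fibers of $G/B\to G/P_\alpha$ and
  $G/B\to G/P_\beta$. These two lines are distinct, so $f$ is unramified at $q$.

  Otherwise, $D_\alpha$ is a scheme-theoretic fiber of $\phi$. Then
  $\Omega^1_{Y_k/X_k}$ restricts to $\Omega^1_{D_\alpha}$, and $f$ embeds
  $D_\alpha$. So the cokernel vanishes along $D_\alpha$.
\end{proof}

Next, we construct the deformation. Let $\Theta$ denote the relative tangent
bundle. For $\gamma\in\Phi^+$, consider the map
$\Theta_{Y_k}\to\OO(Z_\gamma)/\OO$ that sends a vector field $\xi$ to $\xi(g)/g$,
where $g$ is a local equation of $Z_\gamma$. By \eqref{eq:H1=k}, it induces a
linear form
\begin{equation*}
  \ell_\gamma:H^1(Y_k,\Theta)\to k.
\end{equation*}
This is the usual obstruction map: $Z_\gamma$ extends to a relative Cartier
divisor on the first order deformation of class $\xi$ if and only if
$\ell_\gamma(\xi)=0$. The Leibniz rule gives
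\begin{equation}\label{eq:linear}
  \ell_\gamma=\sum n_\alpha\ell_\alpha\qquad\text{for }\gamma=\sum n_\alpha\alpha.
\end{equation}
As the $D_\alpha$ cross normally,
$\Theta_{Y_k}\to\bigoplus_\alpha\OO(D_\alpha)/\OO$ is surjective. Hence there are
classes $\xi_\alpha\in H^1(Y_k,\Theta)$ dual to the forms $\ell_\alpha$,
$\alpha\in\Delta$.

By Cohen's structure theorem, $R$ is a quotient of a complete regular local ring
$P_0$. Put $P:=P_0[[\tau_\alpha\mid\alpha\in\Delta]]$, with maximal ideal $\n$. It
surjects onto
\begin{equation*}
  R\times_kk[\tau]/(\tau)^2,
\end{equation*}
where $\tau_\alpha$ maps to $0$ in $R$. We glue $Y$ along $Y_k$ to the first order
deformation of class $\sum\tau_\alpha\xi_\alpha$, and obtain a smooth scheme over
this ring. Since $H^2(Y_k,\Theta)=0$, it extends to a smooth $\n$-adic formal
scheme $\Y$ over $P$.

The bundle $f^*\Theta_{G/B}$ is filtered by the $L_{-\gamma}$, so it has no $H^1$
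over $Y_k$ by Lemma~\ref{lem:cohomology}(i). Therefore, $f$ extends to
$f:\Y\to G/B$. This extends $\B_{|Y}$ and its associated bundles to $\Y$, and we
keep their names. Since $H^1(Y_k,\OO)=0$, the relative canonical bundle of $\Y$ is
trivial. Hence $\Omega:=\Omega^1_{\Y/P}$ is isomorphic to $\Theta_\Y$.

For a vector bundle $\F$ over $\Y$, let
\begin{equation*}
  C(\F)=[C^0(\F)\xrightarrow{d}C^1(\F)]\qquad\text{and}\qquad
  M(\F):=C^1(\F)/dC^0(\F)
\end{equation*}
be the \v Cech complex of our two affine open subsets and its first cohomology.
The $P$-modules $C^i(\F)$ are flat and $\n$-adically complete. For every Artinian
quotient $P'$ of $P$, the complex $C(\F)\otimes_PP'$ computes the cohomology of
$\F$ over $\Y_{P'}$. In particular,
\begin{equation}\label{eq:M_base_change}
  M(\F)\otimes_PP'=H^1(\Y_{P'},\F).
\end{equation}
The functor $C$ is exact, and $M$ is right exact. As $H^1(Y_k,\F)$ has finite
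dimension, completeness shows that $M(\F)$ is a finite $P$-module.

Let $\gamma\in\Phi^+$, and choose $v\in C^1(L_\gamma)$ that generates
$M(L_\gamma)$. Let $s\in C^0(L_\gamma)$ lift the canonical section of
$\OO(Z_\gamma)$. Then $ds$ lies in $\n C^1=d(\n C^0)+\n v$. After changing the lift
$s$, we thus have
\begin{equation}\label{eq:t_gamma}
  ds=t_\gamma v\qquad\text{for some }t_\gamma\in\n.
\end{equation}
In particular, $M(L_\gamma)$ is a quotient of $P/(t_\gamma)$.

\begin{lemma}\label{lem:primes}
  The ideals $(t_\gamma)$ for $\gamma\in\Phi^+$ are distinct prime ideals of
  height one. They all lie in the support of $M(\Omega)$.
\end{lemma}

\begin{proof}
  Write $\gamma=\sum n_\alpha\alpha$. Given $b\in k^\Delta$, consider the map
  $P\to k[\varepsilon]/(\varepsilon^2)$ that extends $P_0\to k$ and sends
  $\tau_\alpha$ to $b_\alpha\varepsilon$. It induces the deformation of class
  $\sum b_\alpha\xi_\alpha$. By \eqref{eq:t_gamma}, it annihilates $t_\gamma$ if
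  and only if the canonical section of $\OO(Z_\gamma)$ extends to a section of
  $L_\gamma$ over this deformation. Line bundles extend uniquely because
  $H^1(Y_k,\OO)=0$, so this happens if and only if $Z_\gamma$ extends. By
  \eqref{eq:linear}, this means $\sum n_\alpha b_\alpha=0$.

  Hence the image of $t_\gamma$ in $k[\tau]/(\tau)^2$ is a multiple of
  $\sum n_\alpha\tau_\alpha$ by an element of $k^\times$. By
  Lemma~\ref{lem:independent}, the $t_\gamma$ are nonzero and pairwise linearly
  independent in $\n/\n^2$. As $P$ is regular, the first claim follows.

  Put $P':=P/((t_\gamma)+\n^n)$. Over $P'$, the cochain $s$ is a section of
  $L_\gamma$. Its zero scheme $Z'$ is flat and proper over $P'$, with special
  fiber $Z_\gamma$. By Lemma~\ref{lem:cohomology} and base change,
  $H^1(Z',L_\gamma)$ is free of rank one over $P'$. The map from $\Theta$ to the
  normal bundle $L_{\gamma|Z'}$ induces a map
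  \begin{equation*}
    M(\Omega)\otimes_PP'\cong H^1(\Y_{P'},\Theta)\to H^1(Z',L_\gamma)\cong P'.
  \end{equation*}
  It is surjective because it reduces to $\ell_\gamma\ne0$. So the annihilator of
  $M(\Omega)$ is contained in $\bigcap_n((t_\gamma)+\n^n)=(t_\gamma)$.
\end{proof}

\begin{lemma}\label{lem:formal}
  The map $df:M(\fu_\B)\to M(\Omega)$ is an isomorphism. We have
  $M(L_\gamma)\cong P/(t_\gamma)$ for $\gamma\in\Phi^+$, and the sequences
  \begin{equation}\label{eq:M_exact}
    0\to M(\fu^j_\B)\to M(\fu^{j-1}_\B)\to M(L_{\gamma_j})\to0
    \qquad(1\le j\le N)
  \end{equation}
  are exact.
\end{lemma}

\begin{proof}
  The map $df$ is surjective by Lemma~\ref{lem:surjective} and Nakayama's lemma.
  So the primes $\fp_j:=(t_{\gamma_j})$ lie in the support of $M_0:=M(\fu_\B)$.
  Let $M_j\subset M_0$ be the image of $M(\fu^j_\B)$. Then $M_N=0$, and right
  exactness gives surjections
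  \begin{equation*}
    P/\fp_j\to M(L_{\gamma_j})\to M_{j-1}/M_j.
  \end{equation*}
  By Lemma~\ref{lem:primes}, $\fp_j$ is not in the support of $M_{i-1}/M_i$ for
  $i\ne j$. It is therefore in the support of $M_{j-1}/M_j$. Since $P/\fp_j$ is a
  domain, both surjections are bijective. Descending induction now shows
  $M(\fu^j_\B)\cong M_j$, which proves \eqref{eq:M_exact}.

  It follows that all associated primes of $M_0$ are among the $\fp_j$, and that
  the localization of $M_0$ at $\fp_j$ has length one. This localization surjects
  onto the nonzero module $M(\Omega)_{\fp_j}$. So the kernel of $df$ vanishes at
  every $\fp_j$. It has no associated prime, and is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
  By Lemma~\ref{lem:formal} and \eqref{eq:M_base_change}, the second map in
  \eqref{eq:factor} is bijective. To treat the first, let $\F$ be one of the
  bundles $\fu^j_\B$ or $L_\gamma$ with $\gamma\in\Phi^+$. Consider the morphism
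  \begin{equation*}
    \rho_\F:R\Gamma(\tS,\F)\to R\Gamma(Y,\F)=C(\F)\otimes^{\mathbf L}_PR
    \to M(\F)[-1]\otimes^{\mathbf L}_PR
  \end{equation*}
  in the derived category of $R$. On $H^1$, it is the restriction map
  $H^1(\tS,\F)\to H^1(Y,\F)$. We show that $\rho_\F$ is an isomorphism.

  Because \eqref{eq:M_exact} is exact, the maps $\rho$ for $\fu^j_\B$,
  $\fu^{j-1}_\B$, and $L_{\gamma_j}$ form a morphism of distinguished triangles.
  So it suffices to treat $\F=L_\gamma$. Source and target are then perfect
  complexes, and we may check the claim after applying $\otimes^{\mathbf L}_Rk$.

  By \eqref{eq:t_gamma}, the cochains $s$ and $v$ define a map of complexes
  \begin{equation*}
    [P\xrightarrow{t_\gamma}P]\to C(L_\gamma).
  \end{equation*}
  Its composition with $C(L_\gamma)\to M(L_\gamma)[-1]$ is a quasi-isomorphism by
  Lemma~\ref{lem:formal}. Hence the reductions of $s$ and $v$ map to bases of
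  $H^0$ and $H^1$ of $M(L_\gamma)[-1]\otimes^{\mathbf L}_Pk$. By
  Lemma~\ref{lem:cohomology}, their classes are the restrictions to $Y_k$ of bases
  of $H^0(\tS_k,L_\gamma)$ and $H^1(\tS_k,L_\gamma)$. Neither side has other
  cohomology, so the claim follows.
\end{proof}

From now on, $R$ is again any Noetherian local ring. Put
$\delta:=\sum_x\delta(x)$. Theorem~\ref{thm:theta} over $k$,
Proposition~\ref{prop:hirokado}, and Lemma~\ref{lem:cohomology}(ii) give
\begin{equation}\label{eq:h1_u}
  h^0(\tS_k,\fu_\B)=h^1(\tS_k,\fu_\B)=r+\delta.
\end{equation}

\begin{cor}\label{cor:rigid}
  Part (i) of the main theorem holds.
\end{cor}

\begin{proof}
  The sequence $0\to\fu_\B\to\ad(\B)\to\Lambda^\vee\otimes\OO_\tS\to0$ yields an
  exact sequence
  \begin{equation}\label{eq:connecting}
    \Lambda^\vee\otimes R\xrightarrow{\partial}H^1(\tS,\fu_\B)
    \to H^1(\tS,\ad(\B))\to0,
  \end{equation}
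  which commutes with base change to $k$. By Theorem~\ref{thm:theta} and
  Lemma~\ref{lem:compare}, this is the required sequence.

  Now we work over $k$. Comparison with the adjoint group shows that $\partial$
  factors as
  \begin{equation*}
    \Lambda^\vee\otimes k\xrightarrow{(\alpha)_{\alpha\in\Delta}}k^\Delta
    \xrightarrow{\partial^{\ad}}H^1(\tS_k,\fu_\B).
  \end{equation*}
  The composition of $\partial^{\ad}$ with the projection to
  $\bigoplus_{\alpha\in\Delta}H^1(\tS_k,L_\alpha)$ is diagonal, with entries
  $\pm c_\alpha(\B_k)\ne0$. So $\partial^{\ad}$ is injective. The first map is
  dual to $\ZZ\Phi\otimes k\to\Lambda\otimes k$. Hence $\partial$ has rank
  $r-\dim\Tor_1^\ZZ(\Lambda/\ZZ\Phi,k)$, and the formula follows from
  \eqref{eq:h1_u}. Nakayama's lemma and Lemma~\ref{lem:compare} give the criterion
  for rigidity.
\end{proof}

\begin{cor}\label{cor:H2}
  Assume that $\tS_\kbar$ is rational and that $\Lambda\to\Pic(\tS_\kbar)$ is
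  bijective. Then $H^1(S,\ad(\G'))\cong H^2(S,\Omega^1_{S/R})$.
\end{cor}

\begin{proof}
  The map $\iota$ in \eqref{eq:iota} sends the sequence of $B$-modules
  \begin{equation*}
    0\to(\fg/\fb)^\vee\to(\fg/\fu)^\vee\to\ft^\vee\to0
  \end{equation*}
  to the sequence $0\to\fu\to\fb\to\ft\to0$. Over $\G'/B$, the former induces the
  dual Atiyah sequence of the $T$-torsor $\G'/U$ relative to $S$. Therefore,
  $\theta\partial\iota(\lambda)$ is, up to sign, the image of the Chern class
  $c_1(L_\lambda)\in H^1(\tS,\Omega^1_{\tS/R})$. Since $\Lambda$ is unimodular,
  $\iota(\Lambda)=\Lambda^\vee$.

  On a smooth projective rational surface over $\kbar$, the Chern classes span
  $H^1(\Omega^1)$, and $H^2(\Omega^1)=0$. Indeed, this holds for $\PP^2$ and the
  Hirzebruch surfaces, and is preserved by blowing up points. By base change and
  Nakayama's lemma, the same holds for $\tS$ over $R$. So the image of
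  $\theta\partial$ is the image of the first map in the Leray sequence
  \begin{equation*}
    H^1(\tS,\Omega^1_{\tS/R})\to H^0(S,R^1\phi_*\Omega^1_{\tS/R})
    \to H^2(S,\phi_*\Omega^1_{\tS/R})\to0.
  \end{equation*}
  Finally, $\Omega^1_{S/R}\to\phi_*\Omega^1_{\tS/R}$ is bijective on $H^2$,
  because its kernel and cokernel are supported on the affine scheme $\Sigma$.
\end{proof}

\section{Uniqueness in good and bad characteristic}\label{sec:unique}

Let $\B$ and $\B'$ be regular lifts over $R$. For an $R$-algebra $A$, let $I(A)$
be the set of pairs $(\sigma,\psi)$, where $\sigma\in T^{\ad}(A)$ and
$\psi:\sigma_*\B_A\to\B'_A$ is an isomorphism of lifts. Thus $\B_A$ and $\B'_A$
are equivalent if and only if $I(A)\ne\emptyset$.

\begin{lemma}\label{lem:I}
  The functor $I$ is represented by a closed subscheme of
  $T^{\ad}\times\Aff^N_R$ defined by $N$ equations. The projection $I\to T^{\ad}$
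  is an isomorphism over the locus where all $a_\gamma$ in \eqref{eq:two_term} are
  invertible.
\end{lemma}

\begin{proof}
  Define $I_j$ in the same way, using the induced $\U_j$-torsors. Then
  $I_0=T^{\ad}$ and $I_N=I$. Suppose that $I_{j-1}=\Spec(A)$. The local liftings
  of the universal isomorphism along \eqref{eq:central} form an
  $L_{\gamma_j}$-torsor over $\tS_A$. It is given by the image of some $b\in A$
  under \eqref{eq:two_term}. Its sections over $\tS_{A'}$, for any $A$-algebra
  $A'$, correspond to the solutions $y\in A'$ of $a_{\gamma_j}y=b$. Hence
  $I_j=\Spec(A[y]/(a_{\gamma_j}y-b))$.
\end{proof}

To study the special fiber $I_k$, we work over $k$. After applying an element of
$T^{\ad}(k)$, we may assume that $\B_k$ and $\B'_k$ have the same classes
$c_\alpha\in k^\times$. Then $\sigma=1$ on all of $I_k$. Put
\begin{equation*}
  e:=\sum_{\alpha\in\Delta}c_\alpha e_\alpha\in\fu.
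\end{equation*}
Write elements of $U$ as $u=\prod_j\exp_{\gamma_j}(u_{\gamma_j}e_{\gamma_j})$. We
grade the polynomial ring $k[U]$ by $\deg(u_\gamma):=\hgt(\gamma)$. The
centralizer $U_e$ of $e$ in $U$ is defined by the $N-r$ polynomials
\begin{equation*}
  F^0_\gamma:=\text{coefficient of $e_\gamma$ in }\Ad(u)e
  \qquad(\gamma\in\Phi^+\setminus\Delta),
\end{equation*}
and $F^0_\gamma$ is homogeneous of degree $\hgt(\gamma)-1$.

The following fact is due to Springer \cite{Springer} in good characteristic and
to Keny \cite{Keny} in bad characteristic. For convenience, we include a proof by
means of the Peterson variety (cf.\ \cite{Kostant}).

\begin{lemma}\label{lem:centralizer}
  We have $\dim U_e=r$.
\end{lemma}

\begin{proof}
  Counting equations gives $\dim U_e\ge r$. For the converse, we use induction on
  $r$, over $\kbar$. The subspace
  $\fh:=\fb\oplus\bigoplus_{\alpha\in\Delta}\fg_{-\alpha}$ is $B$-stable. Consider
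  the closed subset
  \begin{equation*}
    \mathcal P:=\{gB\mid\Ad(g^{-1})e\in\fh\}\subset G/B.
  \end{equation*}
  Suppose that it meets the Bruhat cell $UwB/B$. Then
  $w^{-1}\Delta\subset\Phi^+\cup(-\Delta)$. Put $J:=\Delta\cap(-w^{-1}\Delta)$,
  and let $w_J$ be the longest element in the Weyl group of $J$. The basis
  $w^{-1}\Delta$ consists of $-J$ and of positive roots outside the span of $J$.
  So $w_Jw^{-1}\Delta\subset\Phi^+$, and $w=w_J$.

  The points of this cell are the $uw_JB$ with $u$ in the subgroup $U_J\subset U$
  belonging to $J$. Put $e_J:=\sum_{\alpha\in J}c_\alpha e_\alpha$. Since
  $\Ad(w_J)\fh$ meets the Lie algebra of $U_J$ in
  $\bigoplus_{\alpha\in J}\fg_\alpha$, such a point lies in $\mathcal P$ only if
  $u$ centralizes $e_J$. For $J=\Delta$, this condition is also sufficient.

  Hence $U_e$ is an affine open subset of $\mathcal P$, and its complement has
  dimension $\le r-1$ by induction. The complement of a nonempty affine open
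  subset in an irreducible projective variety of positive dimension has
  codimension one. So $\dim U_e\le r$.
\end{proof}

\begin{lemma}\label{lem:equations}
  The scheme $I_k$ is isomorphic to the closed subscheme of $U$ defined by certain
  polynomials $F_\gamma$ for $\gamma\in\Phi^+\setminus\Delta$, with
  $\deg(F_\gamma-F^0_\gamma)\le\hgt(\gamma)-2$.
\end{lemma}

\begin{proof}
  Over $\tS_k$, local sections of $\U$ are rational maps to $U$ whose coordinate
  at $\gamma$ is a section of $\OO(Z_\gamma)$. The global sections are the
  constant maps. Choose a finite affine covering, and represent $\B_k$ and $\B'_k$
  by cocycles $g=(g_{ij})$ and $g'=(g'_{ij})$ with values in $\U$. We can arrange
  that their coordinates $g_\alpha$ and $g'_\alpha$ agree for $\alpha\in\Delta$.
  An isomorphism over a $k$-algebra $A$ is a $0$-cochain $(a_i)$ with
  $a_ig_{ij}a_j^{-1}=g'_{ij}$.

  For each $\gamma\in\Phi^+$, choose a complement $W_\gamma$ to the constants in
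  $C^0(\tS_k,L_\gamma)$, and linear maps
  \begin{equation*}
    \pi_\gamma:C^1(\tS_k,L_\gamma)\to W_\gamma,\qquad
    \kappa_\gamma:C^1(\tS_k,L_\gamma)\to k
  \end{equation*}
  such that $\pi_\gamma d$ is the identity on $W_\gamma$, and $\kappa_\gamma$
  sends a cocycle to its class in \eqref{eq:H1=k}. By induction on the height,
  every $0$-cochain can be written uniquely as $a_i=b_iu$, with $u\in U(A)$ and
  $b_\gamma\in W_\gamma\otimes A$ for all $\gamma$.

  Put $h:=ugu^{-1}$. The condition becomes $b_ih_{ij}b_j^{-1}=g'_{ij}$. Its
  coordinate at $\gamma$ reads
  \begin{equation}\label{eq:cech}
    db_\gamma=Q_\gamma:=h_\gamma-g'_\gamma+E_\gamma.
  \end{equation}
  Here $E_\gamma$ is a polynomial in the coordinates of $b_i$, $h_{ij}$, $b_j$,
  in which each monomial has at least two factors, and the roots indexing these
  factors add up to $\gamma$. If the equations of smaller height hold, then
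  $Q_\gamma$ is a cocycle, because it measures the difference of two cocycles in a
  central extension. In that case, \eqref{eq:cech} is equivalent to
  \begin{equation*}
    b_\gamma=\pi_\gamma(Q_\gamma)\qquad\text{and}\qquad\kappa_\gamma(Q_\gamma)=0.
  \end{equation*}
  We use the first equation to define $b_\gamma\in W_\gamma\otimes k[U]$
  recursively, and put $F_\gamma:=\kappa_\gamma(Q_\gamma)\in k[U]$. For
  $\alpha\in\Delta$, we have $Q_\alpha=0$. So the remaining $F_\gamma$ define
  $I_k$.

  It remains to bound degrees in $u$. Each monomial of $h_\gamma$ contains a
  coordinate of $g$, and the roots indexing its factors add up to $\gamma$. Hence
  $h_\gamma$ has degree $\le\hgt(\gamma)-1$, and its part of this degree is the
  coefficient of $e_\gamma$ in
  $\Ad(u)\sum_{\alpha\in\Delta}g_\alpha e_\alpha$. The map $\kappa_\gamma$ sends
  this part to $F^0_\gamma$. By induction, $E_\gamma$ has degree
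  $\le\hgt(\gamma)-2$, and $b_\gamma$ has degree $\le\hgt(\gamma)-1$. Since
  $g'_\gamma$ does not depend on $u$, the lemma follows.
\end{proof}

Let $\fu_{=n}$ be the span of the $e_\gamma$ of height $n$. We collect the
coordinates and the equations of height $n$ into vectors $u_{=n}$, $F_{=n}$, and
$F^0_{=n}$ with values in $\fu_{=n}$. For $n\ge2$, Lemma~\ref{lem:equations} gives
\begin{equation}\label{eq:triangular}
  F_{=n}=[u_{=n-1},e]+(\text{a polynomial in }u_{=1},\dots,u_{=n-2}).
\end{equation}

\begin{proposition}\label{prop:flat}
  The scheme $I_k$ is a nonempty local complete intersection of pure dimension
  $r$, and $I$ is flat over $R$ along $I_k$. It is smooth over $R$ along $I_k$ if
  and only if $\delta=0$. If $p$ is good, then $I(k)\ne\emptyset$.
\end{proposition}

\begin{proof}
  Homogenize each $F_\gamma$ to degree $\hgt(\gamma)-1\ge1$, using a new variable
  $z$ of degree $1$. The resulting $N-r$ equations define a weighted cone
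  $V\subset U\times\Aff^1$. It contains the origin, and so does each of its
  irreducible components. These have dimension $\ge r+1$. The hyperplane section
  $z=0$ is $U_e$, of dimension $r$. So every component has dimension exactly
  $r+1$, and none lies in this hyperplane. As $V\cap\{z\ne0\}\cong I_k\times\Gm$,
  the scheme $I_k$ is nonempty of pure dimension $r$.

  The $N$ equations in Lemma~\ref{lem:I} thus form a regular sequence on the
  special fiber of $T^{\ad}\times\Aff^N_R$, at every point of $I_k$. This implies
  flatness \cite[Corollary to Theorem~22.5]{Matsumura}. The tangent space of $I_k$
  at a $\kbar$-point is $H^0(\tS_\kbar,\fu_\B)$. It has dimension $r+\delta$ by
  \eqref{eq:h1_u}, which gives the criterion for smoothness.

  If $p$ is good, then $\ad(e):\fu_{=n-1}\to\fu_{=n}$ is surjective for all
  $n\ge2$ \cite[\S2]{Springer}. (For types $\bD$ and $\bE$, this is also the
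  computation in \cite[Lemma~3.8]{DH}. For type $\bA$, the matrix is bidiagonal
  with nonzero entries and one more column than rows.) By \eqref{eq:triangular},
  we can then solve the equations successively over $k$.
\end{proof}

\begin{cor}\label{cor:unique}
  Part (ii) of the main theorem holds. Moreover, assume that $p$ is good, or that
  $\delta=0$ and $k$ is separably closed. Then all regular lifts over $R$ are
  equivalent in each of the following cases:
  \begin{enumerate}
  \item[(a)] $R$ is henselian.
  \item[(b)] $R$ is a discrete valuation ring, and $\phi$ is an isomorphism over
    its quotient field $K$.
  \end{enumerate}
\end{cor}

\begin{proof}
  Choose a closed point $y\in I_k$, and lift a system of parameters of the
  Cohen--Macaulay ring $\OO_{I_k,y}$ to $\OO_{I,y}$. The quotient $R'$ by these
  elements is flat over $R$, again by
  \cite[Corollary to Theorem~22.5]{Matsumura}, and $I(R')\ne\emptyset$. It is the
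  local ring of an $R$-scheme of finite type at an isolated point of the special
  fiber. So it is finite over $R$ if $R$ is henselian. This proves (ii).

  Under the additional assumption, $I$ is smooth along $I_k$, and has a $k$-point.
  In case (a), this point lifts to $R$.

  In case (b), all $a_\gamma$ are nonzero. Otherwise, some $L_\gamma$ would have a
  nonzero section over $\tS_K=S_K$. Its divisor would be nonzero as
  $(\gamma,\gamma)=-2$, but of degree $0$ with respect to an ample line bundle on
  $S$, which is impossible. Hence $I_K\cong T^{\ad}_K$. By case (a) for the
  completion, $I(\widehat R)$ is a nonempty open subset of $T^{\ad}(\widehat K)$.
  It therefore contains a $K$-point. This point lies in $I(R)$, because $I$ is
  affine and $K\cap\widehat R=R$.
\end{proof}

The next two propositions show that the assumptions are necessary.

\begin{proposition}\label{prop:not_F_pure}
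  If $\delta>0$, then there are inequivalent regular lifts over the $k$-algebra
  $k[\varepsilon]/(\varepsilon^2)$.
\end{proposition}

\begin{proof}
  The first order deformations of a regular lift $\B_k$ are classified by
  $H^1(\tS_k,\fu_\B)$. By \eqref{eq:h1_u}, there is a nonzero class $\eta$ that
  maps to $0$ in $\bigoplus_{\alpha\in\Delta}H^1(\tS_k,L_\alpha)$. The deformation
  $\B_\eta$ has the same classes $c_\alpha$ as the constant deformation $\B_0$. An
  equivalence between them must therefore have $\sigma=1$. After composition with
  a constant automorphism of $\B_0$, it is an isomorphism of deformations. This
  contradicts $\eta\ne0$.
\end{proof}

\begin{proposition}\label{prop:bad}
  If $p$ is bad, then there are inequivalent regular lifts over the rational
  function field $k(t)$.
\end{proposition}

\begin{proof}
  The groups $\U$ and $T^{\ad}$ are products over the components of $\Phi$. So it
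  suffices to consider the factor belonging to one component for which $p$ is bad;
  we write $\Phi$ for this component. The exponent $1$ of $\Phi$ is simple, and
  the next exponent is $3$, $4$, $5$, $7$ for $\bD_r$, $\bE_6$, $\bE_7$, $\bE_8$,
  respectively. This is always at least $p+1$. Since $\dim\fu_{=m}$ is the number
  of exponents $\ge m$, we have
  \begin{equation}\label{eq:dimensions}
    \dim\fu_{=m}=r-1\qquad\text{for }2\le m\le p+1.
  \end{equation}

  The kernel of $\ad(e):\fu_{=1}\to\fu_{=2}$ is $ke$, so this map is surjective.
  The restricted power $e^{[p]}\in\fu_{=p}$ commutes with $e$. It is nonzero:
  projection to a subdiagram $\bA_p$ sends $e$ to a regular nilpotent matrix of
  size $p+1$. By \eqref{eq:dimensions}, $\ad(e):\fu_{=p}\to\fu_{=p+1}$ is not
  surjective. Let $n\ge2$ be minimal such that $\ad(e):\fu_{=n-1}\to\fu_{=n}$ is
  not surjective. Then $3\le n\le p+1$. Choose a linear form $\mu$ on $\fu_{=n}$
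  that vanishes on the image, and $v\in\fu_{=n}$ with $\mu(v)=1$.

  Consider the equations of Lemma~\ref{lem:equations} for $g'=g$. They have the
  solution $u=1$, so $F_{=2}=0$ means that $u_{=1}=ye$ for a scalar $y$. For
  $3\le m<n$, the map $\ad(e):\fu_{=m-1}\to\fu_{=m}$ is bijective. So $F_{=m}=0$
  expresses $u_{=m-1}$ as a polynomial in $y$ of degree $\le m-1$. By
  \eqref{eq:triangular}, $\mu(F_{=n})$ involves only $u_{=1},\dots,u_{=n-2}$. It
  thus becomes a polynomial $q\in k[y]$ of degree $\le n-1$.

  The same elimination, applied to the homogeneous equations $F^0_{=m}$, yields
  the term of degree $n-1$ in $q$. If this term were zero, then $\mu(F^0_{=n})=0$
  would follow from the equations of smaller height. Then $U_e$ would be defined
  by $N-r-1$ equations, contradicting Lemma~\ref{lem:centralizer}. Hence
  $\deg(q)=n-1\ge2$.

  Now we work over $k(t)$. Keep the coordinates of $g$ of height $<n$, and add a
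  cocycle of class $tv$ to those of height $n$. As $H^2(\tS_{k(t)},L_\gamma)=0$,
  we can choose coordinates of greater height so as to obtain a cocycle $g'$. It
  defines a regular lift. By \eqref{eq:cech}, the equations for the pair $(g,g')$
  are unchanged in height $<n$, and $F_{=n}$ is replaced by $F_{=n}-tv$. An
  equivalence would therefore give $y\in k(t)$ with $q(y)=t$. This is impossible,
  since the degree of the rational function $q(y)$ is divisible by $n-1$.
\end{proof}

We can now complete the proof of the results in the introduction. Existence is
Proposition~\ref{prop:descent}, and (i) is Corollary~\ref{cor:rigid}. Part (ii)
and the sufficiency in (iii) and (iv) follow from Corollary~\ref{cor:unique},
applied after base change.

For the necessity, note that inequivalent regular lifts over a nonzero quotient of
a local $R$-algebra $R'$ extend to inequivalent regular lifts over $R'$, by
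Lemma~\ref{lem:extend} and Proposition~\ref{prop:descent}. For (iii), apply
Proposition~\ref{prop:not_F_pure} over the separable closure of $k$, and take
$R'=R^{\mathrm{sh}}[z]/(z^2-\pi)$ for any $\pi\in\m$. For (iv), apply
Proposition~\ref{prop:bad}, and take the henselization $R'$ of $R[t]_{\m R[t]}$.
If $R$ is a discrete valuation ring with uniformizer $\pi$, then both rings $R'$
are discrete valuation rings dominating $R$. Together with
Corollaries~\ref{cor:H2} and~\ref{cor:unique}(b), this proves the corollary in the
introduction.

\section{Cubic surfaces}\label{sec:cubic}

Let $S$ be a split family of cubic surfaces over a discrete valuation ring, with
smooth generic fiber and $\Lambda=\Pic(\tS)$. Then $\Phi$ is a subsystem of
$\bE_6$, whose root lattice is primitive in $\Lambda$. The subsystems that do not
span a primitive sublattice are $4\bA_1$, $\bA_3+2\bA_1$, and $\bA_5+\bA_1$, of
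index $2$ in their saturations, and $3\bA_2$, of index $3$. The subsystems with a
component not of type $\bA$ are $\bD_4$, $\bD_5$, and $\bE_6$. The main theorem
and \eqref{eq:delta} therefore give the following list.

\begin{cor}
  The torsor $\G'$ is infinitesimally rigid except in the following cases, in
  which $H^1(S,\ad(\G'))$ is a nonzero cyclic $R$-module:
  \begin{itemize}
  \item $p=2$, and $S_k$ has type $4\bA_1$, $\bA_3+2\bA_1$, $\bA_5+\bA_1$,
    $\bD_4^0$, $\bD_5^0$, or $\bE_6^0$;
  \item $p=3$, and $S_k$ has type $3\bA_2$ or $\bE_6^0$.
  \end{itemize}
\end{cor}

\begin{remark}
  The two cubic surfaces in \cite[\S4]{DH} have local equations
  \begin{equation*}
    z^2+xy(x+y+z)=0\qquad\text{and}\qquad z^2+xy(x+y)=0
  \end{equation*}
  in characteristic $2$. These singularities are $\bD_4^1$ and $\bD_4^0$. Our
  formula gives $h^1(\tS_k,\ad(\B_k))=0$ and $1$, respectively, in agreement with
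  \cite[Proposition~4.1]{DH}.

  For $\bD_4^1$, the torsor is infinitesimally rigid, but uniqueness fails over an
  extension of $R$ with residue field $k(t)$. For $3\bA_2$ in characteristic $3$,
  it is unique over $R$ and over every henselian local $R$-algebra, but not
  infinitesimally rigid.
\end{remark}

\end{document}
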